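\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\renewcommand{\rhd}{\operatorname{rhd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
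\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Connectivity of sections of transcendental varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove theorems of Lefschetz and Bertini type for analytic subsets of
$\bC^N$ which need not be algebraic. They hold for almost every algebraic
hypersurface whose degree is large compared with the growth of the set. Without
a growth condition both theorems are false: there is a properly embedded ball
which meets every algebraic hypersurface in infinitely many components.
Applications concern fibres of entire functions and complements of entire
hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

We study whether the Lefschetz hyperplane theorem holds for transcendental
varieties. Its global versions for singular non compact spaces, due to Goresky
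and MacPherson \cite{GM}, to Hamm and L\^e \cite{HL1,HL2} and, for nongeneric
pencils, to Tib\u ar \cite{Ti}, concern differences of compact analytic spaces.
Compactness gives a finite stratification at infinity, so that a pencil has only
finitely many bad members. The zero set of an entire function has no such
stratification. We show that the answer then depends on growth.

Let $V\subset Y$ be closed analytic subsets of $\bC^N$ and let $X=Y\m V$. Fix a
locally finite complex Whitney stratification $\cW$ of $Y$ in which $V$ is a
union of strata. The union $\Lambda\subset\bC^N\times\bC^N$ of the conormal
bundles of the strata is a closed analytic set of pure dimension $N$. We define
the {\em polar order} of $\cW$ by
\[
\kappa(\cW)=\limsup_{R\to\infty}
\frac{\log\vol\{(w,\xi)\mid |w|<1,\ |\xi|<1,\ (Rw,\xi)\in\Lambda\}}{\log R}.
\]
If $Y$ has pure dimension $n$, its {\em order} is, as usual,
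\[
\rho(Y)=\limsup_{R\to\infty}
\frac{\log\big(R^{-2n}\vol(Y\cap\{|z|<R\})\big)}{\log R}.
\]
For $d\ge1$, let $\cP_d$ be the space of polynomials of degree $\le d$, with
Lebesgue measure, and put $X_P=X\cap\{P=0\}$. We write $\rhd$ for the rectified
homotopical depth \cite{HL2}. Manifolds and local complete intersections of pure
dimension $n$ have $\rhd\ge n$. Our Lefschetz theorem reads as follows.

\begin{theorem}\label{t:lef}
Suppose that $\rhd X\ge n\ge1$ and $d>\frac12\kappa(\cW)$. Then the pair
$(X,X_P)$ is $(n-1)$-connected for almost every $P\in\cP_d$.
\end{theorem}

\begin{example}
If $\cW$ is algebraic, the volumes defining $\kappa$ are bounded in terms of
$\deg\Lambda$. Thus $\kappa=0$ and $d=1$ is allowed. If $\cW$ is invariant under
a lattice of rank $2N$, as for the complement of the zeros of a theta function,
then $\kappa\le 2N$. If $\cW$ is given by a locally finite hyperplane arrangement
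with $O(R^k)$ flats meeting $\{|z|<R\}$, then $\kappa\le k$.
\end{example}

For irreducibility we need only the growth of the volume of $Y$, with no
assumption on its singularities or its tangent spaces.

\begin{theorem}\label{t:ber}
Let $Y\subset\bC^N$ be an irreducible closed analytic set of dimension $\ge2$ and
let $d>\frac52\rho(Y)$. Then $Y_P$ is nonempty and irreducible for almost every
$P\in\cP_d$.
\end{theorem}

In both theorems, neither the finiteness of the order nor the dependence of $d$
on it can be removed. Let $\bB$ be the unit ball of $\bC^n$, $n\ge2$.

\begin{theorem}\label{t:cex}\
\begin{enumerate}
\item There is a closed submanifold of some $\bC^N$, biholomorphic to $\bB$, whose
intersection with every algebraic hypersurface has infinitely many connected
components.
\item There is a closed submanifold of some $\bC^N$, biholomorphic to $\bB$ and of
finite order and finite polar order, whose sections by a nonempty open set of
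hyperplanes are all disconnected.
\item There is an irreducible closed analytic surface in $\bC^3$ whose sections by
a nonempty open set of planes are all reducible.
\end{enumerate}
\end{theorem}

We do not know the best constants in Theorems \ref{t:lef} and \ref{t:ber}, nor
whether volume growth alone suffices for Theorem \ref{t:lef}.

Sections of transcendental varieties have been studied mainly for their growth.
Cornalba and Shiffman \cite{CS} showed that B\'ezout's theorem fails for them,
while Carlson \cite{Ca} and Molzon, Shiffman and Sibony \cite{MSS} obtained
estimates for almost all sections. By Theorem \ref{t:cex}(a), genericity alone
does not rescue the theorems of Bertini and Lefschetz. For coverings of compact
manifolds, Lefschetz and extension theorems were proved with $L^2$ methods by
Napier and Ramachandran \cite{NR} and by L\'arusson \cite{La}. We are not aware
of earlier results on the connectivity of sections of general analytic sets of
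finite order.

To prove Theorem \ref{t:lef} we follow \cite{Ti} in viewing the levels of $P$ as
a nongeneric pencil with axis at infinity, and in using the local theorem of Hamm
and L\^e at its critical points. The analysis of the axis is replaced by a volume
estimate. It shows that almost every such pencil is regular on a sequence of
large spherical shells, whatever happens between them. For Theorem \ref{t:ber}
we extend an idempotent function from $Y_P$ to $Y$ with slow growth. That such an
extension is multiplicative is an idea of \cite[Theorem 2.1]{La}. The bounded
geometry used there is not available, and we average over $P$ instead. The
examples use the peak functions of L\o w \cite{Lo} and Forstneri\v c \cite{Fo}.
Their new ingredient is a family of disjoint real walls, one for each
hypersurface.

In \S\ref{s:appl} we deduce a bouquet theorem for entire functions of finite
order, and we examine Zariski's theorem for complements of entire hypersurfaces.

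\section{Tameness along shells}

Let $f$ be an entire function. For $z\in Y$, let $\|d_\cW f(z)\|$ be the norm of
the restriction of $df(z)$ to the tangent space of the stratum through $z$. We
call $z$ {\em critical} if this norm is zero. The next definition weakens the
tameness of \cite{Br} and the Malgrange condition (see \cite{Pa}).

\begin{definition}
The function $f$ is {\em tame along shells} if for every $\mu>0$ there is
$R>\mu$ such that
\begin{equation}\label{eq:tame}
|f(z)|+R\,\|d_\cW f(z)\|>\mu\qquad\text{for all } z\in Y,\ R\le|z|\le2R.
\end{equation}
\end{definition}

Adding a constant to $f$ preserves this property. It implies that the critical
points are isolated. Indeed, they form a closed analytic set, on each irreducible
component of which $f$ is constant. A component of positive dimension would be
unbounded and would cross all large shells.

Fix $d$ and write $f_R(w)=R^{-d}f(Rw)$. Fix also an entire function $\Phi$, which
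will be $0$ in the proof of Theorem \ref{t:lef}, and put
\[
\begin{gathered}
L_R=\{(w,\xi)\mid (Rw,\ \xi+d\Phi_R(w))\in\Lambda\},\\
\nu_K(R)=\vol\big(L_R\cap\{|w|<3,\ |\xi|<K\}\big).
\end{gathered}
\]

\begin{proposition}\label{p:tame}
If $\liminf_{R\to\infty}\nu_K(R)R^{-2d}\log R=0$ for every $K$, then $\Phi+P$ is
tame along shells for almost every $P\in\cP_d$.
\end{proposition}

\begin{proof}
We may take $P(0)=0$, and we identify $P$ with its vector of coefficients
$p=(p_I)\in\bC^m$, $1\le|I|\le d$. Fix $\mu$ and $K_0$. Let $R$ be large and put
$\delta=\mu R^{-d}$. Let $E_R$ be the set of $p$ with $|p|\le K_0$ for which
$f=\Phi+P$ violates \eqref{eq:tame}. If $f$ is not tame along shells then, for
some integers $\mu$ and $K_0$, the point $p$ lies in $E_R$ for all large $R$. It
therefore suffices to prove
\begin{equation}\label{eq:meas}
\vol E_R\le C\delta^2|\log\delta|\,\nu_K(R).
\end{equation}
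Here $K$ and all constants $C$, $C_1$ are independent of $R$.

{\em The incidence variety.} For $\frac12\le|w|\le3$ the linear map
$J_w\colon p\mapsto dP_R(w)$ is uniformly bounded. It has a uniformly bounded
right inverse, since it is already onto on the forms of degree $d$, where it does
not depend on $R$. Hence
\[
\Gamma=\{(w,p)\mid \tfrac12<|w|<3,\ |p|<K_0+2,\ (w,J_wp)\in L_R\}
\]
is analytic of pure dimension $m$. Over each of finitely many open sets in $w$,
we can complete $(w,J_wp)$ by $m-N$ of the $p_I$ to a coordinate system whose
Jacobian matrix and its inverse are uniformly bounded. So
$\vol\Gamma\le C\nu_K(R)$ for a suitable $K$.

Let $s(w,p)=\Phi_R(w)+P_R(w)$. The form $\xi\cdot dz$ vanishes on $\Lambda$.
Therefore, on the regular part of $\Gamma$, the terms in $dw$ drop out of $ds$:
\[
ds=\sum_I R^{|I|-d}w^I\,dp_I .
\]
The vector of coefficients has norm between $1/C$ and $C$. With
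$\alpha=\ddb|w|^2$, $\beta=\ddb|p|^2$ and $\gamma=\ddb|s|^2$, we thus have on
$\Gamma$
\begin{equation}\label{eq:forms}
\gamma\le C\beta,\qquad \beta^m\le C\,\gamma\wedge\beta^{m-1}.
\end{equation}

{\em Covering $E_R$.} If $p\in E_R$, there are $w$ with $1\le|w|\le2$ and a
covector $\zeta$ such that $|s(w,p)|\le\delta$, $|\zeta|\le\delta$ and
$(w,J_wp-\zeta)\in L_R$. Hence $p$ is within $C\delta$ of a point $p'$ satisfying
\[
(w,p')\in\Gamma,\qquad 1\le|w|\le2,\qquad |p'|\le K_0+\tfrac12,\qquad
|s(w,p')|\le C_1\delta .
\]
Choose a maximal family $(w_j,p_j)$, $1\le j\le k$, of points with these four
properties and with $|p_i-p_j|\ge2\delta$ for $i\ne j$. Then
$\vol E_R\le Ck\delta^{2m}$.

Embed $\Gamma$ by the map $(4w,p/\delta,s/\delta)$. The open unit balls centred at
the images of the $(w_j,p_j)$ are disjoint. The image of $\Gamma$ is closed in
each of them, so by Lelong's inequality it has volume $\ge1/C$ there. The
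preimages of these balls lie in
\[
\Gamma'=\Gamma\cap\{\tfrac34\le|w|\le\tfrac94,\ |p|\le K_0+1,\
|s|\le(C_1+1)\delta\}.
\]
By \eqref{eq:forms} we get $k\le C\int_{\Gamma'}(\alpha+\delta^{-2}\beta)^m$, and
then
\[
\vol E_R\le C\delta^2\vol\Gamma+C\int_{\Gamma'}\gamma\wedge\beta^{m-1}.
\]

{\em The last integral.} The function $u=\log(|s|^2+\delta^2)$ is
plurisubharmonic, and $\gamma\le C\delta^2\,\ddb u$ on $\Gamma'$. Take a fixed
cut-off function $\chi(w,p,s)\ge0$, equal to $1$ on $\Gamma'$ and compactly
supported in $\{\frac12<|w|<3,\ |p|<K_0+2,\ |s|<1\}$. By \eqref{eq:forms},
$\pm\ddb\chi\le C(\alpha+\beta)$ on $\Gamma$. Stokes' formula gives
\[
\int_{\Gamma'}\gamma\wedge\beta^{m-1}
\le C\delta^2\int_\Gamma u\,\ddb\chi\wedge\beta^{m-1}
\le C\delta^2|\log\delta|\vol\Gamma .
\]
This proves \eqref{eq:meas}.
\end{proof}

\section{Proof of the Lefschetz theorem}

We use two known results.

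\smallskip
(I) Let $a$ be an isolated critical point of $f$ on $Y$. Let $B$ be a small ball
centred at $a$ and $D$ a much smaller disc centred at $f(a)$. Then $f|X\cap B$ is
a locally trivial fibration over $D\m\{f(a)\}$, see \cite{Le}. If $\rhd X\ge n$,
the pair $(X\cap B\cap f^{-1}(D),\,X\cap B\cap f^{-1}(t))$ is $(n-1)$-connected
for $t\in D\m\{f(a)\}$, whether or not $a\in X$. This is
\cite[Theorem 4.2.1, Corollary 4.2.2]{HL2}, in the form used in
\cite[Proposition 3.4]{Ti}.

\smallskip
(II) A complex Whitney stratification satisfies Verdier's condition (w), see
\cite{Te}. By \cite[\S4]{Ve}, smooth vector fields then lift to rugose vector
fields under any smooth map which is submersive on the strata. Rugose fields are
continuous, they can be glued by partitions of unity, and they have continuous
local flows preserving the strata.

\begin{proposition}\label{p:lef}
Suppose that $\rhd X\ge n$, that $f$ is tame along shells and that $t$ is not a
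critical value of $f$ on $Y$. Then $(X,X\cap f^{-1}(t))$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
Assume $t=0$. Let $\phi\colon(D^k,\partial D^k)\to(X,X\cap f^{-1}(0))$ be a map of
a disc of dimension $k\le n-1$. Choose $\mu>\max|f\circ\phi|$, and then
$R>\max|\phi|$ such that \eqref{eq:tame} holds with $10\mu$ in place of $\mu$. Put
\[
\tau=|z|+\frac{R}{2\mu}|f|,\qquad W_r=Y\cap\{|f|\le r,\ \tau\le2R\},\qquad
W=W_{2\mu}.
\]
These sets are compact and $\phi(D^k)\subset W_\mu$. On $W\cap\{|z|\ge R\}$, which
contains $W\cap\{\tau=2R\}$, we have $\|d_\cW f\|>8\mu/R$. In particular the
finitely many critical points in $W$ satisfy $|z|<R$.

On a neighbourhood of the set of non critical points of $W\m f^{-1}(0)$ there is a
rugose field $v$ with $df(v)=-f$, and with $d\tau(v)<0$ on $W\cap\{\tau=2R\}$.
Indeed, at a point of the latter set the stratum has a tangent vector $v_0$ with
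$df(v_0)=-f$ and $|v_0|\le R|f|/(8\mu)$, so that $d\tau(v_0)<0$. To extend $v_0$,
complete $f$ to a coordinate system on the stratum and apply (II). Both
conditions on $v$ are convex, so the local fields can be glued.

Let $r$ be the infimum of the numbers $r'$ such that $\phi$ is homotopic in $X$,
relative to $\partial D^k$, to a map into $W_{r'}$. Suppose that $r>0$. Let $a_i$
be the critical points in $W\cap\{|f|=r\}$. Choose disjoint open neighbourhoods
$N_i=Y\cap B_i\cap f^{-1}(D_i)\subset W$ as in (I), and smaller neighbourhoods
$N_i'\Subset N_i$. For small $\e_0>0$ there is a smooth function $0\le\chi\le1$
which vanishes near $f^{-1}(0)$ and near the critical points, and which equals $1$
on $W\cap\{r-\e_0\le|f|\le r+\e_0\}\m\bigcup N_i'$. The forward flow of $\chi v$
preserves $X\cap W$, fixes $f^{-1}(0)$ and has bounded speed.

For small $\e$, deform $\phi$ into $W_{r+\e}$ and apply this flow for the time
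$\log\frac{r+\e}{r-2\e}$. A trajectory which meets some $N_i'$ ends in $N_i$. Any
other trajectory ends in $W_{r-2\e}$. The new map thus takes its values in the
union of the relatively open sets
\[
U_1=X\cap W\cap\{|f|<r-\e\},\qquad U_2=X\cap\textstyle\bigcup_i N_i .
\]
The set $D_i\cap\{|t|<r-\e\}$ is convex, nonempty and does not contain $f(a_i)$. By
(I), the pair $(U_2,U_1\cap U_2)$ is $(n-1)$-connected. Hence so is
$(U_1\cup U_2,U_1)$, by the gluing theorem for open covers
\cite[Theorem 6.7.9]{tD}. So $\phi$ can be deformed into $W_{r-\e}$, a
contradiction.

Therefore $r=0$, and $\phi$ can be deformed into any neighbourhood of the compact
set $W_0$. Near $W_0$, lift the two real coordinate fields of $\bC$ by (II). Move
each point $z$ along the first lift for the time $-\Re f(z)$, then along the
second for the time $-\Im f(z)$. This deforms $\phi$ into $X\cap f^{-1}(0)$,
relative to $\partial D^k$.
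\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lef}]
Take $\Phi=0$. Since $\Lambda$ is conic in $\xi$, we have
$\nu_K(R)=O(R^{\kappa(\cW)+\e})$ for all $\e>0$. By Proposition \ref{p:tame},
almost every $P$ is tame along shells. By Sard's theorem, applied to the constant
term, $0$ is not a critical value for almost every $P$. Now apply Proposition
\ref{p:lef}.
\end{proof}

\section{Irreducibility of sections}

In this section $Y$ is irreducible, of dimension $n\ge2$ and finite order $\rho$.
Its regular part $Y^\circ$ is viewed as an open subset of the normalization
$\hat Y$. Put $\sigma=(1+|z|^2)^{1/2}$. Norms of forms and volume elements refer
to the hermitian metric $g=\sigma^{-2}\,\ddb|z|^2$. Thus
$\int_{Y^\circ}\sigma^{-b}dV<\infty$ for $b>\rho$. For a form $\theta$ on
$Y^\circ$ we write $\|\theta\|_a^2=\int|\theta|^2\sigma^{-2a}dV$.

For $h\in\cO(\hat Y)$ and $p>0$, the mean value inequality on analytic sets, a
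consequence of the Lelong--Jensen formula \cite[Chapter III]{De2}, gives
\begin{equation}\label{eq:mean}
|h(x)|^p\le C\int_{Y^\circ\cap\{|z-x|<\sigma(x)/2\}}|h|^p\,dV,
\qquad x\in Y^\circ,
\end{equation}
where $C$ depends only on $n$.

\begin{lemma}\label{l:dbar}
Let $0<a<a'$ and $q\ge1$. There is a linear operator $T$ on $\db$-closed
$(n,q)$-forms with $\|\theta\|_a<\infty$, such that $\db T\theta=\theta$ and
$\|T\theta\|_{a'}\le C\|\theta\|_a$. It preserves smoothness. For $q=n$ it is
continuous from test forms to smooth forms.
\end{lemma}

\begin{proof}
Let $\psi=\e^{-1}\log(1+\sigma^{2\e})$ and $\omega=\ddb\psi$, where $0<\e<1$. With
$t=\log\sigma^2$ one has $g=\ddb t+i\partial t\wedge\db t$. It follows that
$\frac\e4\sigma^{-2\e}g\le\omega\le g$. Also, $e^\psi$ is comparable to $\sigma^2$.
The manifold $Y^\circ$ is closed in $\bC^N\m\Sing Y$, so it carries a complete
K\"ahler metric \cite{De1}. For $c>0$, the H\"ormander--Demailly theorem
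\cite[Theorem VIII.6.1]{De2}, in which $\omega$ itself need not be complete, then
solves $\db u=\theta$ with
\[
\int|u|_\omega^2e^{-c\psi}dV_\omega\le
\frac1{cq}\int|\theta|_\omega^2e^{-c\psi}dV_\omega .
\]
Take $c=(a+a')/2$ and $\e$ small, and let $T\theta$ be the solution of minimal
norm. The last two assertions follow from elliptic regularity.
\end{proof}

\begin{lemma}\label{l:kernel}
There are test $(n,n)$-forms $\varphi_{x,J}$ on $Y^\circ$, for $J\ge1$ and
depending measurably on $x\in Y^\circ$, with the following properties. They are
supported in $\{\sigma(x)/8<\sigma<8\sigma(x)\}$, the norms $\|\varphi_{x,J}\|_0$
are uniformly bounded, and $h(x)=\lim_J\int h\,\varphi_{x,J}$ for all
$h\in\cO(\hat Y)$.
\end{lemma}

\begin{proof}
Fix $j\ge0$ and consider the points $x$ with $2^j\le\sigma(x)<2^{j+1}$. The balls
in \eqref{eq:mean} lie in the compact subset
$K=\{2^{j-1}\le\sigma\le3\cdot2^j\}$ of $\hat Y$. By the maximum principle and
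local parametrization, there is a compact set
$K'\subset Y^\circ\cap\{2^{j-2}<\sigma<2^{j+2}\}$ with
$\sup_K|h|^2\le C_j\int_{K'}|h|^2dV$ for all $h$. Choose a test function
$0\le\chi\le1$ on the same open subset of $Y^\circ$, equal to $1$ on $K'$ and on
all of $K$ except a set of volume $<1/C_j$. Then \eqref{eq:mean} yields
$|h(x)|^2\le2C\int\chi|h|^2dV$. Let $e_i\in\cO(\hat Y)$ form a complete
orthonormal system for the measure $\chi\,dV$. Then $\sum_i|e_i(x)|^2\le2C$, and
we take $\varphi_{x,J}=\chi\sum_{i\le J}e_i(x)\bar e_i\,dV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ber}]
Choose $b$ with $\rho<b<2d/5$. Put $a=d-b/2$, and choose $a<a'<a''<d-\rho/2$. Let
the coefficients of $P$ be independent standard complex Gaussian variables.
Almost surely, $dP\ne0$ along $Z=Y^\circ\cap\{P=0\}$, and $P$ does not vanish
identically on any component of $\hat Y\m Y^\circ$. Then $Z$ is dense in $Y_P$, and
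we must show that it is nonempty and connected. Let $c\colon Z\to\{0,1\}$ be any
locally constant function. The null sets of polynomials discarded below do not
depend on $c$.

{\em Step 1. Averaging.} The variance of $P(x)$ is comparable to $\sigma(x)^{2d}$,
and $\bE\big(|dP(x)|^2\mid P(x)=0\big)\le C\sigma(x)^{2d}$. The coarea (Kac--Rice)
formula therefore gives, for Borel functions $\phi\ge0$,
\begin{equation}\label{eq:rice}
\bE\int_Z\phi\,dV_Z\le C\int\phi\,dV,\qquad
\bE\int_Z\frac{\phi\,dV_Z}{|dP|^2}\le C\int\phi\,\sigma^{-2d}dV .
\end{equation}
For a smooth form $\theta$ put $\|\theta\|_Z^2=\int_Z|\theta|^2\sigma^{-2a''}dV_Z$,
where $|\theta|$ is its pointwise norm on $Y^\circ$. If $\theta$ has bidegree
$(n,n-1)$, put
\[
\lambda(\theta)=\pm2\pi i\int_Zc\,\Res(\theta/P).
\]
The sign is chosen so that $\lambda(\theta)=\int\db\theta/P$ when $c=1$ and
$\theta$ is a test form. Since $2(d-a'')>\rho$, the Cauchy--Schwarz inequality and
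\eqref{eq:rice} give
\begin{equation}\label{eq:lambda}
|\lambda(\theta)|\le C_P\|\theta\|_Z,\qquad
\bE\|\theta\|_Z^2\le C\|\theta\|^2_{a''}.
\end{equation}
Here and below $C_P$ is finite almost surely.

{\em Step 2. Extension of $c$ to $Y^\circ$.} Let $T$ be the operator of Lemma
\ref{l:dbar} for $q=n$. For a test $(n,n)$-form $\varphi$, put
$u(\varphi)=\lambda(T\varphi)$. Almost surely $u$ is a distribution. To see this,
take a cut-off function $\chi$ in a coordinate cube and let
$\varphi_k=\chi e^{ik\cdot x}dV$, $k\in\bZ^{2n}$. By \eqref{eq:lambda}, the sum
$\sum_k(1+|k|)^{-2n-1}\|T\varphi_k\|_Z$ has finite expectation. Expanding in
Fourier series, we see that $\|T\varphi\|_Z$ is a continuous seminorm on the test
forms supported in $\{\chi=1\}$. Countably many cubes suffice.

Now fix a smooth $(n,n-1)$-form $\eta$ such that $\|\eta\|_{a'}<\infty$ and
$\db\eta$ is a test form. We claim that almost surely
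\begin{equation}\label{eq:weak}
u(\db\eta)=\lambda(\eta).
\end{equation}
Since $n-1\ge1$, Lemma \ref{l:dbar} gives a smooth form $\gamma$ with
$\db\gamma=T\db\eta-\eta$ and $\|\gamma\|_{a''}<\infty$. Almost surely
$\|\gamma\|_Z$ and $\|\db\gamma\|_Z$ are finite. There are compactly supported
Lipschitz functions $0\le\chi_k\le1$ on $Y^\circ$, tending to $1$ pointwise, with
\[
\int|d\chi_k|^2\sigma^{-2(d-a'')}dV\to0 .
\]
At infinity one cuts off by a function of $\sigma/R$, whose gradient is bounded.
Near $\Sing Y=\{h_1=\dots=h_l=0\}$ one cuts off by a function of $j^{-1}\log|h|$,
whose energy on bounded sets is $O(1/j)$. Stokes' formula on $Z$ gives
$\lambda(\db(\chi_k\gamma))=0$. Hence
\[
|\lambda(\chi_k\db\gamma)|^2\le
C\|\gamma\|_Z^2\int_Z|d\chi_k|^2\sigma^{2a''}|dP|^{-2}dV_Z .
\]
By \eqref{eq:rice}, the last integral tends to $0$ almost surely along a
subsequence. So $\lambda(\db\gamma)=0$, which is \eqref{eq:weak}.

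Apply this to a countable dense set of test forms $\eta$. By continuity,
\eqref{eq:weak} then holds for all test forms. On a small open set where $c$
takes a single value $c_0$, it says that $u-c_0/P$ is holomorphic. So $f=Pu$ is
holomorphic on $Y^\circ$ and $f|Z=c$. The function $q=u(f-1)=(f^2-f)/P$ is
holomorphic on $Y^\circ$ as well.

{\em Step 3. Extension to $\hat Y$.} Near a general point of a divisor contained
in $\hat Y\m Y^\circ$, we have $P\ne0$. We also have coordinates $(t,x')$ on
$\hat Y$ in which the divisor is $\{t=0\}$ and $x'$ consists of $n-1$ coordinates
of $\bC^N$. Write $u=\sum_{j\in\bZ}u_j(x')t^j$. Consider
\[
\eta=t^j\chi_1(|t|)\chi_2(x')\,dt\wedge dx'\wedge d\bar x',\qquad j\ge0,
\]
where $\chi_1,\chi_2$ are cut-off functions and $\chi_1=1$ near $0$. The $L^2$ norm
of an $(n,0)$-form does not depend on the metric, and $|d\bar x'|$ is bounded, so
$\|\eta\|_{a'}<\infty$. Moreover $\db\eta$ is a test form on $Y^\circ$. Since
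$\lambda(\eta)=0$, equation \eqref{eq:weak} gives $\int u_{-j-1}\chi_2=0$. Using
countably many charts and cut-off functions, fixed in advance, we find that $u$ is
holomorphic near all such points. By normality, $f,q\in\cO(\hat Y)$.

{\em Step 4. Growth.} By Lemma \ref{l:kernel}, $f(x)=\lim_Ju(P\varphi_{x,J})$. So
$|f(x)|^2\le C_P\Theta(x)$, where
\[
\Theta(x)=\liminf_J\sum_{|I|\le d}\|T(z^I\varphi_{x,J})\|_Z^2 .
\]
The forms $T(z^I\varphi_{x,J})$ do not depend on $P$. By \eqref{eq:lambda} and
Fatou's lemma, $\bE\,\Theta(x)\le C\sigma(x)^{2(d-a)}=C\sigma(x)^b$. Hence almost
surely $\int\Theta\,\sigma^{-2b}dV<\infty$, and \eqref{eq:mean} gives
$|f|\le C_P\sigma^b$. Thus $|q|\le C_P\sigma^{2b}/|P|$.

For $p<2$ we have $\bE|P(x)|^{-p}\le C\sigma(x)^{-pd}$, so that almost surely
$\int|P|^{-p}\sigma^{pd-b}dV<\infty$. Another application of \eqref{eq:mean} gives
\[
|q|\le C_P\,\sigma^{2b+b/p-d}.
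\]
The exponent is negative for $p$ close to $2$. By the maximum principle, $q=0$.
Then $f^2=f$ on the connected manifold $Y^\circ$, so $c$ is constant. Finally, if
$Z$ were empty, the same estimate would apply to $1/P\in\cO(\hat Y)$ in place of
$q$, which is absurd.
\end{proof}

\section{Walls and counterexamples}

By a {\em wall} we mean a real hypersurface which separates the source of a
holomorphic map $F$. If $P\circ F$ has zeros on both sides of a wall and none on
it, then its zero set is disconnected. Every nonempty compact metric space is a
continuous image of the Cantor set. So a Cantor set of disjoint walls provides a
wall for each member of a compact family of polynomials. The difficulty is to make
$F$ proper while respecting all these walls at once.

\begin{lemma}\label{l:peak}
There are an integer $s$ and a number $c>0$, depending only on $n$, and entire maps
$g_m\colon\bC^n\to\bC^s$, $m\ge1$, such that:
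\begin{enumerate}
\item $|g_m(x)|\le e^{-m(1-|x|)/2}$ on $\bar\bB$, and $|g_m(x)|\ge c$ if
$0\le1-|x|\le1/m$;
\item for every $\alpha$-H\"older map
$A\colon\bar\bB\to\operatorname{Hom}(\bC^s,\bC^N)$ there are entire maps $h_m$
with $|h_m-Ag_m|\le C_Am^{-\alpha/2}$ on $\bar\bB$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite{Lo,Fo}, let $e_p(x)=\exp(m(\langle x,p\rangle-1))$ for $|p|=1$. Then
\[
|e_p(x)|=e^{-m|x-p|^2/2}\,e^{-m(1-|x|^2)/2}.
\]
Let $p$ run through a maximal $m^{-1/2}$-separated subset of $\partial\bB$. A ball
of radius $tm^{-1/2}$ contains at most $C(1+t)^{2n}$ of these points. Hence, on
$\bar\bB$,
\[
\sum_p|e_p(x)|\le C_0e^{-m(1-|x|)/2},\qquad
\sum_p|x-p|^\alpha|e_p(x)|\le Cm^{-\alpha/2}.
\]
Moreover, for some $t=t(n)$, the points with $|x-p|\ge tm^{-1/2}$ contribute less
than $e^{-3}/2$ to the first sum. Split the points into $s=s(n)$ classes, each
$(t+2)m^{-1/2}$-separated. Let $\epsilon(p)$ be the basis vector of $\bC^s$ which
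labels the class of $p$. Put
\[
g_m=C_0^{-1}\sum_pe_p\,\epsilon(p),\qquad h_m=C_0^{-1}\sum_pe_p\,A(p)\epsilon(p).
\]
If $1-|x|\le1/m$, some $p$ is within $2m^{-1/2}$ of $x$. Then $|e_p(x)|\ge e^{-3}$,
while the rest of its class contributes less than $e^{-3}/2$. All assertions
follow.
\end{proof}

\begin{lemma}\label{l:push}
Let $N\ge2\cdot9^ns+2$ and let $F\colon\bC^n\to\bC^N$ be entire. Let
$x\mapsto P_x\in\cP_k$ be continuous on a compact set $S\subset\bar\bB$. For all
$K,\e>0$ there is an entire map $F'$ such that
\[
\begin{gathered}
|F'|>K\ \text{ on }\partial\bB,\qquad |F'|>|F|-\e\ \text{ on }\bar\bB,\\
|F'-F|<\e\ \text{ for }|x|\le1-\e,\qquad
|P_x(F'(x))-P_x(F(x))|<\e\ \text{ on }S.
\end{gathered}
\]
\end{lemma}

\begin{proof}
Extend $P_x$ continuously to $\bar\bB$. Let $l_x$ and $Q_x$ be the first and second
differentials of $P_x$ at $F(x)$. Given $\eta>0$, we construct a smooth family of
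linear isometries $A(x)\colon\bC^s\to\bC^N$ such that every unit vector $v$ in the
image of $A(x)$ satisfies
\begin{equation}\label{eq:iso}
|\langle v,F(x)\rangle|+|l_x(v)|+|Q_x(v,v)|<\eta .
\end{equation}
Cover $\bar\bB$ by small open cubes $U_i$, each meeting fewer than $9^n$ others.
Choose points $x_i\in U_i\cap\bar\bB$ and smooth functions $\chi_i$, supported in
$U_i$, with $\sum\chi_i^2=1$ on $\bar\bB$. Choose unit vectors $v_{ij}$,
$1\le j\le s$, one after the other. We require of $v=v_{ij}$ that
\[
\langle v,F(x_i)\rangle=l_{x_i}(v)=\langle v,v'\rangle=Q_{x_i}(v,v')
=Q_{x_i}(v,v)=0
\]
for all vectors $v'$ already chosen for $U_i$ or for a cube meeting $U_i$. These are
at most $N-2$ linear equations and one quadratic equation, so they have a nonzero
solution. Let the $j$-th column of $A$ be $\sum_i\chi_iv_{ij}$. Then $A(x)$ is an
isometry, and \eqref{eq:iso} holds by uniform continuity if the cubes are small.

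Let $0<t<1$ and replace $F$ by $F+th_m$, where $h_m$ is given by Lemma
\ref{l:peak}. We take $\eta$ small and then $m$ large. Up to errors which are as
small as we wish, the effect is as follows. The map does not change for
$|x|\le1-\e$. The function $|F|^2$ increases by $t^2|g_m|^2$, which lies in
$[0,t^2]$ on $\bar\bB$ and is at least $c^2t^2$ on $\partial\bB$. By Taylor's
formula, $P_x(F(x))$ changes by at most $Ct^3$, where $C$ depends only on the
family $P_x$ and on $\sup_{\bar\bB}|F|$.

Repeat this $\lceil(K^2+1)/(ct)^2\rceil$ times, with a new $A$ each time. All the
maps obtained are bounded on $\bar\bB$ independently of $t$. So the total change of
$P_x(F(x))$ is $O(t)$. For small $t$ the last map has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cex}{\rm(a)}]
Take $N$ as in Lemma \ref{l:push}. For $|p|=1$ and $0<\tau<1$, consider the
{\em cap} $C(p,\tau)=\{x\in\bar\bB\mid\Re\langle x,p\rangle\ge\tau\}$. Its
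{\em base} is the wall where equality holds. Let $\cK_k$ be the compact set of
$P\in\cP_k$ such that $|P(0)|\le k$ and the coefficient vector of $P-P(0)$ has norm
$1$.

Starting from the inclusion $F_0$ and $S_0=\emptyset$, we construct entire maps
$F_k$ which embed $\bar\bB$, increasing compact sets $S_k\subset\bar\bB$, and a
family $P_x$, continuous from $S_k$ to $\cP_k$. They will have the following
properties, where $\e_k>0$ may be prescribed once $F_{k-1}$ is known.
\begin{enumerate}
\item[(i)] $|F_k|>k$ on $\partial\bB$, and $P_x(F_k(x))\ne0$ on $S_k$.
\item[(ii)] $|F_k|>\min(|F_{k-1}|,k-1)-\e_k$ on $\bar\bB$. Moreover
$|F_k-F_{k-1}|<\e_k$ for $|x|\le1-\e_k$, and
$|P_x(F_k(x))-P_x(F_{k-1}(x))|<\e_k$ on $S_{k-1}$.
\item[(iii)] $S_k\m S_{k-1}$ lies in finitely many new caps, disjoint from each
other and from the earlier ones. For each $P\in\cK_k$, one of them contains a cap
whose base lies in $S_k$, such that $P_x=P$ on this base and $P\circ F_k$ has a zero
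in the interior of this cap.
\end{enumerate}

Write $F=F_{k-1}$ and $r=\dim\cP_k$. The earlier caps do not cover the connected
sphere $\partial\bB$. Choose distinct points $p_1,\dots,p_r\in\partial\bB$ outside
them. After a small polynomial perturbation of $F$, no nonzero element of $\cP_k$
vanishes at all the points $z_i=F(p_i)$. So $\cK_k$ is a union of compact sets
$\cK^i$ such that $P(z_i)\ne0$ for $P\in\cK^i$. We discard the empty ones.

Since $|z_i|>k-1$, the vectors $v\ne0$ for which the line $z_i+\bC v$ misses
$\{|z|\le k-1\}$ form a nonempty open set. Choose $v_{i1},\dots,v_{ir}$ in this set,
not all on a hypersurface of degree $\le k$. Each $P\in\cK^i$ is then nonconstant
on one of the lines $z_i+\bC v_{ij}$. By compactness, there are $T>0$, a
neighbourhood $U_i$ of $z_i$ and indices $j(P)$ such that the following holds for
all $z\in U_i$ and $P\in\cK^i$: the lines $z+\bC v_{ij}$ miss $\{|z|\le k-1\}$, we
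have $P(z)\ne0$, and $P(z+tv_{i,j(P)})$ has a root with $|t|<T$.

Choose $\tau_0<\tau_1<1$ so that the caps $C(p_i,\tau_0)$ are disjoint from each
other and from the earlier caps, and are mapped by $F$ into the $U_i$. These are the
new caps. Map a Cantor subset of $[\tau_0,\tau_1]$ continuously onto $\cK^i$. For
each $\tau$ in it, add the base of $C(p_i,\tau)$ to $S_{k-1}$, and let $P_x$ be the
image of $\tau$ on this base. This defines $S_k$ and $P_x$.

Next choose distinct points $q_{ij}\in\partial\bB$ with
$\Re\langle q_{ij},p_i\rangle>\tau_1$, and put
\[
\tilde F(x)=F(x)+T\sum_{i,j}e^{m(\langle x,q_{ij}\rangle-1)}v_{ij}.
\]
As $m\to\infty$, $\tilde F$ tends to $F$ uniformly on $\bar\bB$ away from the
$q_{ij}$, in particular on $S_k$. Near $q_{ij}$, the distance from $\tilde F(x)$ to
the line $F(x)+\bC v_{ij}$ tends to zero. Finally,
\[
\tilde F\big((1+\zeta/m)q_{ij}\big)\to F(q_{ij})+Te^\zeta v_{ij}
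\]
locally uniformly for $\Re\zeta<0$. By Hurwitz's theorem and compactness, for large
$m$ every $P\circ\tilde F$ with $P\in\cK^i$ has a zero in the interior of
$C(p_i,\tau_1)$. For the same reasons, this persists under perturbations of
$\tilde F$ which are small on a large compact subset of $\bB$. Apply Lemma
\ref{l:push} to $\tilde F$, with $S=S_k$ and $K=k$. Then add a small generic linear
map, to obtain an embedding of $\bar\bB$; this is possible as $N>2n$. The result is
$F_k$.

If the $\e_k$ decrease fast enough, the $F_k$ converge on $\bB$ to an injective
immersion $F_\infty$, the zeros in (iii) persist, and $P_x(F_\infty(x))\ne0$ on
every $S_k\cap\bB$. By (ii), $|F_\infty|\ge\min(|F_k|,k)-1$ for all $k$, so
$F_\infty$ is proper by (i). A nonconstant polynomial $P$ belongs, up to a scalar
factor, to $\cK_k$ for all large $k$. Hence there are infinitely many disjoint caps
which meet $\{P\circ F_\infty=0\}$, while their bases do not.
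\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cex}{\rm(b)}]
The linear isometries $\bC^{2s}\to\bC^{4s}$ form a compact connected manifold. Using
a Peano curve, choose a H\"older path $A(\tau)$, $-1\le\tau\le1$, of exponent
$\alpha$ say, which covers this manifold for $|\tau|\le\frac12$. We arrange that
$A(1)$ and $A(-1)$ have orthogonal images. Let $\iota_j\colon\bC^s\to\bC^{2s}$ be the
inclusion of the first or the second factor, according to the parity of $j$. For
large integers $L$ and $Q$ put
\[
G=\sum_{j\ge1}L^j\iota_jg_{Q^j}.
\]
Suppose that $Q^{-j-1}<1-|x|\le Q^{-j}$. The $j$-th term has norm at least $cL^j$,
and the next term is orthogonal to it. The other terms contribute at most
\[
L^j\Big(\frac1{L-1}+\sum_{i\ge2}L^ie^{-Q^{i-1}/2}\Big).
\]
Choosing first $L$ and then $Q$ large, we get $cL^j/2\le|G(x)|\le2L^{j+1}$. So near
$\partial\bB$ the function $|G|$ is comparable to a negative power of $1-|x|$. Apply
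Lemma \ref{l:peak}(b) to each term. If $Q$ is large, we obtain a holomorphic map
$F\colon\bB\to\bC^{4s}$ with
\[
|F(x)-A(\Re x_1)G(x)|\le C\sum_jL^jQ^{-j\alpha/2}\le1 .
\]

Let $X$ be the graph of $F$. It is closed in $\bC^{n+4s}$. On $\{|F|\le R\}$ we have
$1-|x|\ge R^{-C}$ for large $R$. By Cauchy's inequalities, the first and second
derivatives of $F$ are bounded there by a power of $R$. The conormal bundle of $X$ is
parametrized by $(x,\xi)\mapsto(x,F(x);-\xi\,dF(x),\xi)$. Hence the order and the
polar order of $X$ are finite.

A hyperplane section of $X$ is given by $\eta\cdot x+\xi\cdot F(x)=t$. Suppose that
$|t|>|\eta|+|\xi|$. There is $\tau\in[-\frac12,\frac12]$ with $\xi A(\tau)=0$, and
the section misses the wall $\{\Re x_1=\tau\}$. Let $x_\pm=(\pm r,0,\dots,0)$ with
$r$ close to $1$. The vectors $F(x_\pm)$ are large and almost orthogonal, so there is
$\xi_0$ with $|\xi_0|<1$ and $\xi_0\cdot F(x_\pm)=1$. For all $(\eta,\xi,t)$ near
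$(0,\xi_0,1)$, the section contains points near $x_+$ and near $x_-$, by Hurwitz's
theorem. It is therefore disconnected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cex}{\rm(c)}]
Let $\Omega=\{(x,y)\in\bC^2\mid|x|<1,\ \frac12<|y|<2\}$. Its boundary consists of the
closed faces $\partial_1=\{|x|=1\}$ and $\partial_2=\{|y|=\frac12\text{ or }2\}$. Let
$\mathcal C\subset[0,\frac1{99}]$ be the Cantor set of numbers with digits $0$ and
$1$ in base $100$. For $\tau\in\mathcal C$ consider the wall
$S_\tau=\bar\Omega\cap\{y\in ie^{2\pi i\tau}\bR\}$. It separates the two sets
$\Omega_\pm=\Omega\cap\{\pm\Re y>\frac12\}$.

We start from the map $F^0$ with components
\[
F_1=20x,\qquad F_2=20(y-1/y)+y,\qquad F_3=1-y^2-F_1-F_2 .
\]
We have $\Re(1-y^2)>1$ on all the walls. So there is a small closed ball
$\Xi\subset\bC^3$ around $(1,1,1)$ such that $|\arg\xi_i|\le1$ and
$\Re(\xi\cdot F^0)>1$ on all the walls, for $\xi\in\Xi$. Fix a continuous surjection
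$\tau\mapsto\xi(\tau)$ from $\mathcal C$ to $\Xi$. We say that a map $F$, holomorphic
near $\bar\Omega$, has {\em level} $k$ if for some ordering $a,b,c$ of the three
indices
\[
|F_a|>k\text{ on }\partial_1,\quad |F_c|>k\text{ on }\partial_2,\quad
\Re(\xi(\tau)\cdot F)>1\text{ on every }S_\tau .
\]
The map $F^0$ has level $10$.

Let $F$ have level $k$. Choose $M>k+1+\sup|F_c|$. The projection of $\bigcup S_\tau$
to the $y$-plane is compact, with empty interior and connected complement. By
Mergelyan's theorem there is a polynomial $\phi(y)$ such that
\[
M\,|\xi_c(\tau)+\phi(y)\xi_b(\tau)|<\Re(\xi(\tau)\cdot F)-1
\quad\text{on every }S_\tau .
\]
Choose $M'>2(k+1+\sup|F_b|+M\sup|\phi|)$, all suprema being over $\bar\Omega$. For a
large power $m$ of $100$, put $\psi=(y/2)^m+(2y)^{-m}$ and
\[
F'_a=F_a,\qquad F'_b=F_b+M'\psi+M\phi\,x^m,\qquad F'_c=F_c+Mx^m .
\]
On the walls $|\arg\psi|\le2\pi/99$, so $\Re(\xi_b\psi)\ge0$ and the third inequality
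holds for $F'$. We also have $|F_c'|>k+1$ on $\partial_1$. Since $|\psi|\ge\frac12$ on
$\partial_2$, we have $|F_b'|>k+1$ there. So $F'$ has level $k+1$.

Take thin neighbourhoods $U_1$ of $\partial_1$ and $U_2$ of $\partial_2$. On $U_1$ we
have $|F_a'|>k$. If $m$ is large, then $|F_c'|>k$ on $U_2\m U_1$, and $F'$ is as close
to $F$ as we wish outside $U_1\cup U_2$. Iterating, we obtain in the limit a proper
holomorphic map $F\colon\Omega\to\bC^3$ with $\Re(\xi(\tau)\cdot F)\ge1$ on
$S_\tau\cap\Omega$. It is close to $F^0$ on a prescribed compact set, and at every
other point it is either close to $F^0$ or of norm $>9$. Being proper on a Stein
manifold, $F$ is finite. By Remmert's theorem $V=F(\Omega)$ is an irreducible closed
analytic surface.

The only $F^0$-preimage of $z_\pm=\pm(0,1,-1)$ in $\bar\Omega$ is $(0,\pm1)$. So we may
assume that the $F$-preimages of fixed small balls $B_\pm$ around $z_\pm$ lie in
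$\Omega_\pm$. The components of $F^0$ have sum $1-y^2$. By Hurwitz's theorem, we may
also assume that every plane $H=\{\xi\cdot z=t\}$ with $(\xi,t)$ near $(1,1,1,0)$ meets
both $V\cap B_+$ and $V\cap B_-$. Write $\xi=\xi(\tau)$. Then $F^{-1}(H)$ misses
$S_\tau$, so it splits into two closed analytic sets $Z_\pm$, one on each side. The
curve $V\cap H$ is the union of the analytic sets $F(Z_\pm)$. Since $F(Z_\pm)$ misses
$B_\mp$, it is reducible.
\end{proof}

\section{Applications}\label{s:appl}

Broughton \cite{Br} proved that a generic linear perturbation of a polynomial is tame,
and that its fibres are bouquets of spheres. The bouquet theorem
\cite[Corollary 4.3]{Ti} allows certain isolated singularities at infinity. We obtain
such a theorem for transcendental functions.

\begin{corollary}
Let $\Phi$ be an entire function of finite order $\rho$ on $\bC^n$, $n\ge2$, and let
$d>n\rho/2$. For almost every $P\in\cP_d$, the function $\Phi+P$ has isolated critical
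points, and each of its nonsingular fibres has the homotopy type of a bouquet of at
most countably many $(n-1)$-spheres.
\end{corollary}

\begin{proof}
Take $Y=\bC^n$ with a single stratum. Then $L_R$ is the graph of $-d\Phi_R$. Let
$u=|w|^2+\log(1+|d\Phi_R|^2)$. Over $\{|d\Phi_R|<K\}$, the volume form of the graph is
at most $C(\ddb u)^n$. For every $\e>0$ we have $0\le u\le CR^{\rho+\e}$ on
$\{|w|\le4\}$. The Chern--Levine--Nirenberg inequality \cite[Chapter III]{De2} gives
$\nu_K(R)\le CR^{n(\rho+\e)}$. By Propositions \ref{p:tame} and \ref{p:lef}, for almost
every $P$ the critical points are isolated and all nonsingular fibres are
$(n-2)$-connected. These fibres are Stein manifolds, so they have the homotopy type of
countable CW-complexes of dimension $\le n-1$, by \cite{AF}. An $(n-2)$-connected
complex of this kind is homotopy equivalent to a bouquet of $(n-1)$-spheres.
\end{proof}

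In particular a linear perturbation suffices when $\rho<2/n$.

Zariski's theorem reduces the fundamental group of the complement of an algebraic
hypersurface to that of a general plane section. For entire hypersurfaces, the passage
to a general hyperplane is valid under slow growth and is false in general.

\begin{corollary}
Let $V\subset\bC^N$ be a closed analytic hypersurface, $N\ge3$. For a hyperplane $H$,
let $\iota\colon H\m V\to\bC^N\m V$ be the inclusion.
\begin{enumerate}
\item If $(\bC^N,V)$ has a Whitney stratification of polar order $<2$ then, for almost
every $H$, the map $\iota$ is bijective on $\pi_j$ for $j\le N-2$ and surjective on
$\pi_{N-1}$.
\item If $V$ is the zero set of an entire function of order $<2/5$ then, for almost
every $H$, the map $\iota$ is bijective on $H_1$.
\item There is an irreducible $V\subset\bC^3$ such that, for a nonempty open set of
planes $H$, the map $\iota$ is bijective neither on $H_1$ nor on $\pi_1$.
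\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem \ref{t:lef} with $Y=\bC^N$ and $d=1$. By Alexander duality, the
first homology group of the complement of a hypersurface in an affine space is free
abelian on the meridians of its irreducible components. In (b), each of the countably
many components of $V$ has order $<2/5$, by Jensen's formula. By Theorem \ref{t:ber}
and Sard's theorem, almost every $H$ meets them in distinct irreducible sets,
transversally at general points. This proves (b). For the surface of Theorem
\ref{t:cex}(c), the group $H_1(\bC^3\m V)$ is $\bZ$, while $H_1(H\m V)$ has rank at
least $2$.
\end{proof}

\end{document}
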